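\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W[1]}}
\newcommand{\SFVS}{\textsc{Subset-DFVS}}
\newcommand{\SFAS}{\textsc{Subset-DFAS}}
\newcommand{\DFVS}{\textsc{DFVS}}
\newcommand{\Skew}{\textsc{Skew Multicut}}

\title{Limits of the Square Root Phenomenon:\\ Subset Feedback Sets and Skew Cuts on Planar Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2010 Dorn et al.~[{\em STACS 2010}\,] gave the first parameterized subexponential algorithms on planar digraphs and asked which other problems admit them. Such algorithms have since been found for directed paths and other connected patterns. On undirected planar graphs they are also known for cut and cycle hitting problems, including {\sc Multiway Cut} and {\sc Subset Feedback Vertex Set}.

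We show that this development does not extend to directed cut and cycle hitting problems as a whole. Unless $\FPT=\Wone$, neither {\sc Directed Subset Feedback Vertex Set} nor {\sc Directed Subset Feedback Arc Set} can be solved in time $2^{o(k)}n^{\cO(1)}$ on planar digraphs, where $k$ is the solution size. This holds for unweighted digraphs of maximum degree three, where the ordinary feedback set problems are solvable in polynomial time. We prove the same bound for {\sc Skew Multicut} on planar digraphs. Hence the classical $4^kn^{\cO(1)}$ algorithm for this problem on general digraphs is optimal, up to the base of the exponent, already in the plane.

The proofs do not use the Exponential Time Hypothesis. They encode {\sc Clique} by monotone branching programs, run these programs side by side in the plane, and implement each step with a constant number of deletions.
\end{abstract}

\section{Introduction}

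A problem with parameter $k$ is fixed parameter tractable (FPT) if its instances of size $n$ can be decided in time $f(k)n^{\cO(1)}$. For many graph problems the best known $f$ is exponential in general, but drops to $2^{\cO(\sqrt k\log^{\cO(1)}k)}$ on planar graphs. This is called the {\em square root phenomenon}. It was first observed for {\sc Dominating Set} by Alber et al.~\cite{ABFKN}, and the bidimensionality theory of Demaine et al.~\cite{DFHT} explains it for a large family of undirected problems.

Dorn, Fomin, Lokshtanov, Raman and Saurabh~\cite{DFLRS} began the study of the phenomenon on planar and minor-free digraphs. They gave subexponential algorithms for two out-branching problems and asked for further examples, singling out {\sc $k$-Directed Path} and {\sc Directed Feedback Vertex Set} (\DFVS). The first question led to general theorems on finding patterns, due to Fomin et al.~\cite{FLMPPS}, Nederlof~\cite{Ned}, and Marx, Pilipczuk and Pilipczuk~\cite{MPP26}.

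The second belongs to a broader question, stated explicitly by Bandyapadhyay et al.~\cite{BLLSX}, of whether the phenomenon covers cut and cycle hitting problems. For undirected planar graphs the answer is largely positive. In particular, Marx et al.~\cite{MMNT} solve {\sc Vertex Multiway Cut} and {\sc Subset Feedback Vertex Set} in randomized time $2^{\cO(\sqrt k\log^{\cO(1)}k)}n^{\cO(1)}$. Planarity is known to help with directed cycles as well. A minimum feedback arc set of a planar digraph can be found in polynomial time, by the algorithmic form of the Lucchesi--Younger theorem~\cite{LY,Frank}. The same holds for \DFVS{} on planar digraphs of maximum degree three~\cite{BCX}. On arbitrary planar digraphs, \DFVS{} has a single-exponential algorithm~\cite{LSX} and a polynomial kernel~\cite{SX}. One might therefore expect the fixed parameter tractable cut and cycle hitting problems to be subexponential on planar digraphs too.

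\medskip\noindent\textbf{Our contribution.}
We refute this expectation for two basic problems, assuming only $\FPT\neq\Wone$. For each of them we reduce the search for a $\kappa$-clique in a $\nu$-vertex graph to a planar instance with solution size $k=\cO(\kappa^4\log\nu)$. Both reductions pass through a system of monotone inequalities on a part of the square grid, from which a prescribed number of variables may be deleted. The system has $\cO(\kappa^4\log \nu)$ variables, each with polynomially many values. The difficulty is to represent such a variable in the plane by $\cO(1)$ deletions, so that all four of its neighbors can read the value. We give two methods for doing this.

\smallskip\noindent\textbf{Triangular grids along faces.}
Take an acyclic plane digraph, reverse its arcs, and glue a directed triangular grid along each directed stretch of a face boundary. A terminal in such a grid forces a deletion in a chosen interval of the stretch. Any family of intervals can be imposed in this way, however much they overlap. We apply this to the following problem.

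\begin{quote}
{\sc Directed Subset Feedback Vertex Set} (\SFVS): Given a digraph $D$, a set $T\subseteq V(D)$ of terminals and an integer $k$, decide whether some set of at most $k$ vertices meets every directed cycle that contains a terminal.
\end{quote}

In {\sc Directed Subset Feedback Arc Set} (\SFAS) one deletes arcs instead. The case $T=V(D)$ gives the ordinary feedback set problems. Even et al.~\cite{ENSS} designed approximation algorithms for the subset problems. Chitnis et al.~\cite{CCHM} proved that they are FPT, with running time $2^{\cO(k^3)}n^{\cO(1)}$, and Chu et al.~\cite{CLLPTX} improved this to $k^{\cO(k^2)}n^{\cO(1)}$. Theorem~\ref{thm:subset} excludes time $2^{o(k)}n^{\cO(1)}$ for both problems on planar digraphs of maximum degree three. On these inputs, dropping the directions makes the vertex problem subexponential~\cite{MMNT}, and making every vertex a terminal makes it polynomial~\cite{BCX}.

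\smallskip\noindent\textbf{Square grids with reversed diagonals.}
Our second method represents a variable by a directed square grid whose diagonal runs against the other arcs. The position at which the diagonal is cut can be read on all four sides of the square. Only four terminals per variable are needed. We apply this to the following problem.

\begin{quote}
\Skew: Given a digraph $D$, vertex pairs $(s_1,t_1),\dots,(s_\ell,t_\ell)$ and an integer $k$, decide whether one can delete at most $k$ arcs so that no path from $s_i$ to $t_j$ with $i\geq j$ remains.
\end{quote}

Chen et al.~\cite{CLLOR} introduced skew cuts as the main tool in their proof that \DFVS{} is FPT. The problem can be solved in time $4^kn^{\cO(1)}$ on all digraphs; see~\cite[Chapter~8]{book} for the arc version stated here. Theorem~\ref{thm:skew} excludes time $2^{o(k+\ell)}n^{\cO(1)}$ on planar digraphs, so planarity can improve at most the base of the exponent.

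\smallskip
The closest earlier lower bounds concern network design, and are stated under the Exponential Time Hypothesis (ETH). Pilipczuk et al.~\cite{PPSL} excluded subexponential algorithms for planar {\sc Steiner Forest}, where the terminal pairs can link distant parts of the graph. Marx, Pilipczuk and Pilipczuk~\cite{MPP18} did so for planar {\sc Steiner Tree} parameterized by the number of terminals, and Galby et al.~\cite{GKMS} classified directed Steiner network problems under that parameter. In Theorem~\ref{thm:subset} the parameter is the size of an unweighted solution, and the input is just a planar digraph with marked vertices. The choice of hypothesis also matters, since refutations of ETH have recently been announced. We refer to Kundu et al.~\cite{KPSXZ}, who discuss these claims and prove lower bounds from $\FPT\neq\Wone$ for some problems without planarity restrictions.

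Several of our ingredients have precedents. Letting single bits cross a channel that carries a large value, at constant cost per crossing, is a central idea of~\cite{MPP18}. Monotone branching programs come from the work of Meka and Zuckerman~\cite{MZ} on pseudorandomness. Jansen~\cite{Jan} treats the position of a deletion on a long path as a many-valued variable, in an algorithm for hitting paths. Cut positions on two cycles are compared through a row of cross arcs in the kernel lower bound for \DFVS{} on general digraphs~\cite{KLPRSZ}.

\section{Preliminaries}

For integers $a\leq b$, let $[a,b]=\{a,\dots,b\}$. Logarithms are binary. A digraph $D$ has vertex set $V(D)$ and arc set $A(D)$. The {\em degree} of a vertex is the sum of its in-degree and out-degree. Paths and cycles are directed. A {\em $T$-cycle} is a cycle containing a vertex of $T$. A set of vertices or arcs {\em hits} a family of paths or cycles if it meets each member.

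A path with at least one arc in a plane digraph is {\em left-free} if no other arc is attached to one of its internal vertices on its left side. {\em Right-free} paths are defined symmetrically. A path is {\em facial} if it is left-free or right-free, that is, if it follows the boundary of a face. In an acyclic plane digraph every arc lies on exactly one maximal left-free path and exactly one maximal right-free path. We call these paths, each taken with its free side, the {\em borders}.

A set $X$ of arcs of a digraph $N$ is {\em graded} if there is a function $\pi\colon V(N)\to\mathbb R$ with $\pi(u)<\pi(v)$ for every arc $uv\in X$ and $\pi(u)=\pi(v)$ for every other arc $uv$.

A {\em grid system} $(V,q,f)$ consists of a finite set $V\subseteq\mathbb Z^2$ of {\em cells}, an integer $q\geq 0$, and a nondecreasing map
\[
f_{uv}\colon[0,q]\to[0,q+1]
\]
for each {\em link} $uv$, that is, each pair of cells with $v-u\in\{(1,0),(0,1)\}$. The maps are given by their tables. A set $R\subseteq V$ is a {\em deletion set} if there are values $x_v\in[0,q]$, for $v\in V\setminus R$, such that
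\begin{equation}\label{eq:system}
f_{uv}(x_u)\leq x_v\qquad\text{for every link $uv$ with $u,v\notin R$.}
\end{equation}
The constant map $0$ imposes no condition. The constant map $q+1$ forces $u$ or $v$ into $R$.

The $\Wone$-complete problem {\sc Clique} asks whether a graph $G$ has a clique on $\kappa$ vertices. We write $\nu=|V(G)|$ and assume $2\leq\kappa\leq\nu$. Following~\cite{FG}, a factor $2^{o(k)}$ means a factor $\cO(2^{k/\iota(k)})$, where $\iota\geq1$ is computable, nondecreasing and unbounded. The next observation is standard.

\begin{lemma}\label{lem:transfer}
Suppose that {\sc Clique} reduces in polynomial time to instances of a problem $\Pi$ with parameter $k\leq c\kappa^4\log\nu$, for a constant $c$. If $\Pi$ can be solved in time $2^{o(k)}n^{\cO(1)}$, then $\FPT=\Wone$.
\end{lemma}
\begin{proof}
Let $g(\kappa)$ be the least positive integer with $\iota(g(\kappa))\geq c\kappa^4$. If $k\geq g(\kappa)$, then $2^{k/\iota(k)}\leq\nu$. Otherwise $2^{k/\iota(k)}\leq 2^{g(\kappa)}$. So {\sc Clique} can be solved in time $2^{g(\kappa)}\nu^{\cO(1)}$.
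\end{proof}

Computability of $\iota$ serves only to make $g$ computable. By the same proof, a randomized subexponential algorithm for $\Pi$ gives a randomized FPT algorithm for {\sc Clique}.

\section{Method I -- Triangular Grids along Faces}

We first show that cycles through terminals can express any requirement to hit facial paths, as long as the intended solutions are graded.

\begin{lemma}\label{lem:triangles}
Let $N$ be an acyclic plane digraph of maximum degree at most three, let $\cP$ be a family of facial paths of $N$, and let $k\geq0$ be an integer. In time polynomial in $|V(N)|+|\cP|+k$ one can construct a planar digraph $D$ of maximum degree at most three and a set $T\subseteq V(D)$ with the following properties.
\begin{enumerate}
\item[(i)] If a graded set $X\subseteq A(N)$ hits $\cP$, then the $T$-cycles of $D$ are hit by $|X|$ arcs with no endpoint in $T$.
\item[(ii)] If the $T$-cycles of $D$ are hit by at most $k$ vertices, then $\cP$ is hit by at most $k$ arcs of $N$.
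\end{enumerate}
\end{lemma}
\begin{proof}
Discard the isolated vertices of $N$. We first construct a plane digraph $D_0$ with terminal set $T_0$ that satisfies (i) and (ii), and then reduce its degrees.

Subdivide each arc $a$ of $N$ by $2k+2$ vertices, named from tail to head
\[
a_{-k-1},\dots,a_{-1},a_1,\dots,a_{k+1}.
\]
Call $a_{-1}a_1$ the {\em middle arc} of $a$, and call the subdivided digraph $N'$. For each border $v_0v_1\dots v_L$ of $N'$ create a {\em triangle}. It has the vertices $(i,j)$ with $0\leq i\leq j\leq L$, and the arcs
\[
(i,j)\to(i,j+1)\qquad\text{and}\qquad(i,j)\to(i+1,j)
\]
whenever both ends exist. Identify $(i,i)$ with $v_i$. The digraph $D_0$ consists of all triangles together with the {\em reversals} of all arcs of $N'$.

If each $(i,j)$ is drawn at the point $(i,j)$, then the triangle is plane and lies on one side of the line through $v_0,\dots,v_L$. It can therefore be drawn in a thin strip along the free side of its border. Each side of each arc of $N'$ belongs to exactly one border, so the strips can be chosen with disjoint interiors. Thus $D_0$ is plane.

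Let $P\in\cP$ have first arc $a$ and last arc $b$, possibly $a=b$. Choose a border $v_0\dots v_L$ that contains the subdivision of $P$. For each $t\in[1,k+1]$, define $i_t$ and $j_t$ by $v_{i_t}=a_{-t}$ and $v_{j_t}=b_t$. Put the vertex $(i_t,j_t)$ of the triangle of this border into $T_0$.

\smallskip\noindent{\em Property (i).}
Let $\pi$ witness that $X$ is graded. Extend it to $N'$ by setting $\pi(a_{-t})=\pi(u)$ and $\pi(a_t)=\pi(v)$ for each arc $a=uv$ and each $t\in[1,k+1]$. Then $\pi$ increases along the middle arcs of the members of $X$, and is constant along all other arcs of $N'$. Delete from $D_0$ the reversals of these $|X|$ middle arcs.

The triangles are acyclic, so the vertices of $N'$ divide any remaining cycle into pieces of two kinds. A piece of the first kind is a surviving reversed arc, and its ends have equal values of $\pi$. A piece of the second kind is a path in a triangle from some $v_i$ to some $v_j$. Here $i<j$, so $\pi(v_i)\leq\pi(v_j)$. Since the cycle is closed, the two ends of every piece have the same value.

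Suppose that a piece from $v_i$ to $v_j$ passes through a terminal $(i_t,j_t)$ created for $P$. Coordinates never decrease in a triangle, so $i\leq i_t<j_t\leq j$. The part of the border from $v_{i_t}$ to $v_{j_t}$ contains the middle arc of every arc of $P$, and some arc of $P$ belongs to $X$. Hence $\pi(v_i)<\pi(v_j)$, a contradiction.

\smallskip\noindent{\em Property (ii).}
Let $Y$ be a set of at most $k$ vertices hitting the $T_0$-cycles. For each $y\in Y$ we select at most one arc of $N$. If $y$ subdivides $a$, select $a$. If $y\in V(N)$ has in-degree one in $N$, select its incoming arc. Otherwise, if $y\in V(N)$ has out-degree one in $N$, select its outgoing arc.

Fix $P\in\cP$. For $t\in[1,k+1]$, let $H_t$ be the path in the triangle that goes straight from $(i_t,i_t)$ to $(i_t,j_t)$ and then straight to $(j_t,j_t)$. These $k+1$ paths are vertex-disjoint, because
\[
i_{k+1}<\dots<i_1<j_1<\dots<j_{k+1}.
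\]
So some $H_t$ avoids $Y$. Together with the reversed border from $v_{j_t}$ to $v_{i_t}$ it forms a $T_0$-cycle. Thus $Y$ contains a vertex $y$ that either subdivides an arc of $P$ or is an internal vertex of $P$. In the latter case $y$ has in-degree one or out-degree one in $N$, since its degree is at most three. In both cases an arc was selected for $y$, and this arc lies on $P$.

\smallskip\noindent{\em Reducing the degrees.}
Replace each vertex of $N'$ by a directed cycle with one vertex for each incident arc of $D_0$, attaching these arcs in their cyclic order. Replace each other vertex $z$ of $D_0$ by an arc $z'z''$, where $z'$ receives the incoming arcs and $z''$ the outgoing arcs. This preserves planarity, because the incoming arcs of $z$ are consecutive around $z$. The resulting digraph $D$ has maximum degree at most three. Let $T=\{z',z'' : z\in T_0\}$.

A $T$-cycle of $D$ contracts to a closed walk of positive length through a vertex of $T_0$, and this walk contains a $T_0$-cycle. So the arcs found in (i) also work for $D$. Conversely, every $T_0$-cycle lifts to a $T$-cycle that uses only the replacements of its own vertices. Hence a set of vertices hitting the $T$-cycles projects to a set hitting the $T_0$-cycles, and (ii) holds for $D$.
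\end{proof}

The hard instances for both of our methods come from the next lemma. It is proved in Section~\ref{sec:main}.

\begin{lemma}\label{lem:main}
Given an instance $(G,\kappa)$ of {\sc Clique}, one can construct in polynomial time a grid system $(V,q,f)$ and an integer $d\leq|V|$ such that
\begin{itemize}
\item $|V|\leq 12\kappa^4\lceil\log\nu\rceil$, and
\item $G$ has a $\kappa$-clique if and only if the system has a deletion set of size at most $d$.
\end{itemize}
\end{lemma}

To connect the two lemmas, we turn a grid system into a family of facial paths. Each variable becomes a long path. One cut on this path records the value of the variable, and two cuts record its deletion.

\begin{lemma}\label{lem:paths}
Given a grid system $(V,q,f)$ and an integer $d\in[0,|V|]$, one can construct in polynomial time an acyclic plane digraph $N$ of maximum degree at most three, a family $\cP$ of facial paths of $N$, and an integer $k\leq4|V|$ with the following properties.
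\begin{enumerate}
\item[(i)] If the system has a deletion set of size at most $d$, then $\cP$ is hit by a graded set of at most $k$ arcs.
\item[(ii)] If $\cP$ is hit by at most $k$ arcs, then the system has a deletion set of size at most $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_0$ have an arc $e_v=v^-v^+$ for each cell $v$, and an arc $e_{uv}=u^+v^-$ for each link $uv$. Links enter a cell from the west and south, and leave it to the east and north. So $N_0$ is acyclic, has maximum degree at most three, and inherits a plane drawing from the grid. Put $k=|A(N_0)|+d\leq4|V|$.

To obtain $N$, subdivide each arc $e$ of $N_0$ into a path with $q+3$ arcs, called a {\em wire}. Name these arcs, from tail to head,
\[
e[q+1],\ e[q],\ \dots,\ e[0],\ e[-1].
\]
For $i\geq j$, let $e\langle i,j\rangle$ be the subpath with arcs $e[i],\dots,e[j]$. The family $\cP$ consists of the following paths:
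\begin{enumerate}
\item[(P1)] $e\langle q+1,0\rangle$ for each wire $e$, and $e_v\langle q,-1\rangle$ for each cell $v$;
\item[(P2)] $e_u\langle x-1,-1\rangle$ followed by $e_{uv}\langle q+1,f_{uv}(x)\rangle$, for each link $uv$ and $x\in[0,q]$;
\item[(P3)] $e_{uv}\langle y-1,-1\rangle$ followed by $e_v\langle q+1,y\rangle$, for each link $uv$ and $y\in[0,q+1]$.
\end{enumerate}
At most one further arc is attached to the interior of any of these paths, so all of them are facial.

\smallskip\noindent{\em Property (i).}
Let $R$ and $(x_v)$ satisfy~\eqref{eq:system}, with $|R|\leq d$. For a link $uv$, put $y_{uv}=f_{uv}(x_u)$ if $u\notin R$, and $y_{uv}=0$ otherwise. Then $y_{uv}\leq x_v$ whenever $v\notin R$. Let
\[
X=\{e_v[x_v] : v\notin R\}\ \cup\ \{e_v[q+1],\,e_v[-1] : v\in R\}\ \cup\ \{e_{uv}[y_{uv}] : uv\text{ a link}\}.
\]
This set has at most $k$ arcs and hits the paths (P1).

A path (P2) contains $e_u[-1]$, which is in $X$ if $u\in R$. If $u\notin R$, then the path contains $e_u[x_u]$ when $x>x_u$. When $x\leq x_u$ it contains $e_{uv}[y_{uv}]$, since $f_{uv}(x)\leq y_{uv}$.

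A path (P3) contains $e_v[q+1]$, which is in $X$ if $v\in R$. If $v\notin R$, then the path contains $e_{uv}[y_{uv}]$ when $y>y_{uv}$, and it contains $e_v[x_v]$ when $y\leq y_{uv}$.

To see that $X$ is graded, let $\pi$ number the vertices of $N_0$ in topological order. Every wire contains one or two arcs of $X$. On a wire from $s$ to $t$, assign $\pi(s)$ to the vertices before the first such arc and $\pi(t)$ to the vertices after the last one. Assign $(\pi(s)+\pi(t))/2$ to any vertices in between.

\smallskip\noindent{\em Property (ii).}
Let $X$ hit $\cP$, with $|X|\leq k$. By (P1), every wire contains an arc of $X$. So at most $d$ wires contain more than one; call these {\em heavy}. Let $R$ consist of the cells $v$ for which $e_v$ or some $e_{uv}$ is heavy. Then $|R|\leq d$.

For $v\notin R$, let $e_v[x_v]$ be the only arc of $X$ on $e_v$. The two paths (P1) on this wire give $x_v\in[0,q]$. Consider a link $uv$ with $u,v\notin R$. Its wire contains exactly one arc $e_{uv}[y]$ of $X$, and $y\in[0,q+1]$ by (P1). The path (P2) for $x=x_u$ is not hit on $e_u$, so $y\geq f_{uv}(x_u)$. The path (P3) for this $y$ is not hit on $e_{uv}$, so $x_v\geq y$. This proves~\eqref{eq:system}.
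\end{proof}

Our main theorem now follows.

\begin{theorem}\label{thm:subset}
Unless $\FPT=\Wone$, neither \SFVS{} nor \SFAS{} can be solved in time $2^{o(k)}n^{\cO(1)}$ on planar digraphs with $n$ vertices and maximum degree three.
\end{theorem}
\begin{proof}
Given $(G,\kappa)$, apply Lemmas~\ref{lem:main}, \ref{lem:paths} and~\ref{lem:triangles} in this order. In polynomial time we obtain a planar digraph $D$ of maximum degree three, a terminal set $T$, and an integer $k\leq48\kappa^4\lceil\log\nu\rceil$.

If $G$ has a $\kappa$-clique, then Lemma~\ref{lem:main} and parts (i) of Lemmas~\ref{lem:paths} and~\ref{lem:triangles} give at most $k$ arcs that hit all $T$-cycles. If at most $k$ arcs hit all $T$-cycles, then so do their tails. If at most $k$ vertices hit all $T$-cycles, then parts (ii) and Lemma~\ref{lem:main} give a $\kappa$-clique. Hence $(D,T,k)$ is equivalent to $(G,\kappa)$ as an instance of either problem, and Lemma~\ref{lem:transfer} applies.
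\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:main}

A {\em monotone program} of length $M$ over $[0,q]$ is a family of nondecreasing maps
\[
g_{t,\beta}\colon[0,q]\to[0,q+1],\qquad t\in[1,M],\ \beta\in\{0,1\}.
\]
Its run on a word $w\in\{0,1\}^M$ starts in the state $z_0=0$ and continues by $z_t=g_{t,w_t}(z_{t-1})$. The program stops and rejects if it reaches the state $q+1$, and it accepts otherwise. Monotonicity refers to the state only, and no relation between $g_{t,0}$ and $g_{t,1}$ is assumed. We compare words coordinatewise.

\begin{proof}[{\bf Proof of Lemma~\ref{lem:main}}]
Put $m=\lceil\log\nu\rceil$, $M=2\kappa^2m$ and $C=\kappa(\kappa-1)+2\leq\kappa^2$. We first express {\sc Clique} by $C$ monotone programs, and then place them in the grid.

\begin{claim}\label{claim:programs}
In polynomial time one can compute an integer $q=\nu^{\cO(1)}$ and monotone programs $\Pi_1,\dots,\Pi_C$ of length $M$ over $[0,q]$ with the following properties.
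\begin{enumerate}
\item[(a)] If $G$ has a $\kappa$-clique, then some word is accepted by all the programs.
\item[(b)] If there are words $w^1\leq w^2\leq\dots\leq w^C$ such that $\Pi_r$ accepts $w^r$ for every $r$, then $G$ has a $\kappa$-clique.
\end{enumerate}
\end{claim}
\begin{proof}
Identify $V(G)$ with a subset of $[0,2^m-1]$. An {\em edge code} is a number $2^ma+a'$, where $a$ and $a'$ are adjacent vertices. For an integer $y$, let $\varphi(y)$ be the least edge code that is at least $y$, or $4^m$ if there is none. The map $\varphi$ is nondecreasing. For $y\in[0,4^m-1]$ we have $\varphi(y)\geq y$, with equality exactly when $y$ is an edge code.

Read the first $p=\kappa m$ bits of a word $w$ as numbers $a_1,\dots,a_\kappa$ of $m$ bits each. Read the next $\kappa(\kappa-1)m$ bits as numbers $b_{ij}$ of $2m$ bits each, for $1\leq i<j\leq\kappa$. This uses $M/2$ bits, and the remaining bits are padding. The first program tests that $w$ has at least $M/2$ ones. The last program tests that $w$ has at most $M/2$ ones. The other $\kappa(\kappa-1)$ programs test the inequalities
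\begin{equation}\label{eq:tests}
\varphi(2^ma_i+a_j)\leq b_{ij}\qquad\text{and}\qquad b_{ij}\leq2^ma_i+a_j\qquad(1\leq i<j\leq\kappa),
\end{equation}
one inequality each.

We check that these tests can be made by monotone programs. Each has the form
\[
\psi\Big(\sum_{t\leq p}c_tw_t\Big)+\sum_{t>p}c_tw_t\leq0,
\]
where the $c_t$ are integers and $\psi$ is either $\varphi$ or the addition of a constant. To evaluate the left side, start from $0$ and apply $\gamma_{t,w_t}$ for $t=1,\dots,M$, where
\[
\gamma_{t,\beta}(y)=y+c_t\beta\quad(t\neq p),\qquad\gamma_{p,\beta}(y)=\psi(y+c_p\beta).
\]
These maps are nondecreasing in $y$, whatever the signs of the $c_t$. On every word, all intermediate values lie in $[-B,B]$ for $B=4^m+M$. Put $q=2B$ and represent the value $y$ by the state $y+B$. Explicitly, let $g_{1,\beta}$ be the constant map $\gamma_{1,\beta}(0)+B$. For $1<t<M$, let $g_{t,\beta}(z)$ be the element of $[0,q]$ nearest to $\gamma_{t,\beta}(z-B)+B$. Let $g_{M,\beta}(z)$ be $0$ if $\gamma_{M,\beta}(z-B)\leq0$, and $q+1$ otherwise. This monotone program accepts exactly the words that pass the test.

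For (a), let $a_1,\dots,a_\kappa$ form a clique, put $b_{ij}=2^ma_i+a_j$, and let the padding be the complement of the first half of the word.

For (b), note that $w^1$ has at least $M/2$ ones and $w^C$ has at most $M/2$. Since $w^1\leq\dots\leq w^C$, all these words are equal. This common word satisfies~\eqref{eq:tests}, so $2^ma_i+a_j$ is an edge code for all $i<j$. Hence $a_1,\dots,a_\kappa$ are pairwise adjacent vertices.
\end{proof}

Write $g^r_{t,\beta}$ for the maps of $\Pi_r$. For each $r\in[1,C]$ and $t\in[1,M]$ we create a {\em tile} of six cells,
\[
I^\beta_{r,t}=(2r+t+\beta,\,3t),\qquad S^\beta_{r,t}=(2r+t+\beta,\,3t+1),\qquad O^\beta_{r,t}=(2r+t+\beta,\,3t+2),
\]
where $\beta\in\{0,1\}$. The tiles are pairwise disjoint. Let $V$ be their union and put $d=CM$. Then $|V|=6CM\leq12\kappa^4m$. The links inside a tile carry the maps shown below, where $\mathrm{id}$ is the identity and $q+1$ is the constant map.
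\[
\begin{array}{rcl}
O^0_{r,t} & \xrightarrow{\quad\mathrm{id}\quad} & O^1_{r,t}\\[4pt]
{\scriptstyle g^r_{t,0}}\,\big\uparrow\ \ & & \ \ \big\uparrow\,{\scriptstyle g^r_{t,1}}\\[4pt]
S^0_{r,t} & \xrightarrow{\ \ q+1\ \ } & S^1_{r,t}\\[4pt]
{\scriptstyle\mathrm{id}}\,\big\uparrow\ \ & & \ \ \big\uparrow\,{\scriptstyle\mathrm{id}}\\[4pt]
I^0_{r,t} & \xrightarrow{\quad\mathrm{id}\quad} & I^1_{r,t}
\end{array}
\]
The links between tiles carry the following maps.
\begin{itemize}
\item For $t<M$, the vertical link from $O^1_{r,t}$ to $I^0_{r,t+1}$ carries the identity.
\item For $r<C$, the horizontal link from $S^1_{r,t}$ to $S^0_{r+1,t}$ carries the constant map $q+1$.
\item Every other link carries the constant map $0$.
\end{itemize}
The state of a program moves upward through its tiles. The choice between $S^0_{r,t}$ and $S^1_{r,t}$ is the bit that it reads, and this choice constrains the neighboring programs.

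\begin{claim}\label{claim:complete}
If all the programs accept a word $w$, then the system has a deletion set of size $d$.
\end{claim}
\begin{proof}
Delete $S^{1-w_t}_{r,t}$ from every tile. Let $z^r_0,\dots,z^r_M\in[0,q]$ be the run of $\Pi_r$ on $w$. Give the value $z^r_{t-1}$ to $I^0_{r,t}$, $I^1_{r,t}$ and $S^{w_t}_{r,t}$. Give the value $z^r_t$ to $O^0_{r,t}$ and $O^1_{r,t}$. Every second cell of row $3t+1$ is deleted, so every link within that row loses an end. The identity links join equal values. The link from $S^{w_t}_{r,t}$ to $O^{w_t}_{r,t}$ is satisfied by the definition of a run. All other surviving links carry the map $0$.
\end{proof}

\begin{claim}\label{claim:sound}
If the system has a deletion set of size at most $d$, then there are words $w^1\leq\dots\leq w^C$ such that $\Pi_r$ accepts $w^r$ for every $r$.
\end{claim}
\begin{proof}
Let $R$ be such a set, and write $x(v)$ for the values in~\eqref{eq:system}. In each of the $d$ tiles, $R$ contains $S^0_{r,t}$ or $S^1_{r,t}$. So it contains exactly one of these two cells in each tile, and no other cell. Define $w^r_t$ as the superscript of the one that survives. The cells $S^1_{r,t}$ and $S^0_{r+1,t}$ cannot both survive, so $w^r_t\leq w^{r+1}_t$.

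Fix $r$, and let $z_0,z_1,\dots$ be the run of $\Pi_r$ on $w^r$. We show by induction that $z_{t-1}\leq x(I^0_{r,t})$ for $t\in[1,M]$. This holds for $t=1$, as $z_0=0$. Assume it for $t$, and put $\beta=w^r_t$. The identity links give $z_{t-1}\leq x(I^\beta_{r,t})\leq x(S^\beta_{r,t})$. By monotonicity,
\[
z_t=g^r_{t,\beta}(z_{t-1})\leq g^r_{t,\beta}\big(x(S^\beta_{r,t})\big)\leq x(O^\beta_{r,t})\leq x(O^1_{r,t})\leq q.
\]
If $t<M$, then also $x(O^1_{r,t})\leq x(I^0_{r,t+1})$, which completes the induction. The displayed inequality shows that the run never reaches $q+1$.
\end{proof}

By Claims~\ref{claim:programs}(a) and~\ref{claim:complete}, a $\kappa$-clique yields a deletion set of size $d$. Claims~\ref{claim:sound} and~\ref{claim:programs}(b) give the converse.
\end{proof}

\section{Method II -- Square Grids with Reversed Diagonals}

Our second method reduces grid systems directly to \Skew. It is convenient to describe the terminals as {\em sources} and {\em sinks} with integer {\em levels}. A path from a source of level $i$ to a sink of level $j$ is {\em forbidden} if $i\geq j$.

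To turn such a description into a list of pairs, go through the occurring levels in increasing order. At each level list first its sinks and then its sources, pairing each of them with a new isolated vertex. A source then comes after a sink exactly when its level is at least that of the sink. The number of pairs is the total number of sources and sinks, and planarity is unaffected.

\begin{lemma}\label{lem:squares}
Given a grid system $(V,q,f)$ and an integer $d\in[0,|V|]$, one can construct in polynomial time a planar instance of \Skew{} with $k=|V|+d$ and $\ell=4|V|$ that has a solution if and only if the system has a deletion set of size at most $d$.
\end{lemma}
\begin{proof}
Some arcs of the construction are called {\em rigid}. At the end, each rigid arc is replaced by $k+1$ parallel paths of length two. This preserves planarity, and after any $k$ deletions its tail still reaches its head. We may therefore treat rigid arcs as undeletable.

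For each cell $v$ create a {\em square} with vertices $v(a,b)$, where $a,b\in[-1,q+2]$. Add the rigid arcs
\[
v(a,b)\to v(a-1,b)\qquad\text{and}\qquad v(a,b)\to v(a,b-1)
\]
whenever both ends exist. Add also the deletable {\em diagonal arcs}
\[
e_v[x]\colon\ v(x,x)\to v(x+1,x+1),\qquad x\in[-1,q+1].
\]
For each link $uv$ and each $x\in[0,q]$ add one rigid {\em connecting arc}:
\[
\begin{array}{ll}
u(-1,x)\to v(q+2,f_{uv}(x)) & \text{if } v-u=(1,0),\\[2pt]
u(x,-1)\to v(f_{uv}(x),q+2) & \text{if } v-u=(0,1).
\end{array}
\]

Draw $v(a,b)$ at the point $v-(a,b)/(2q+6)$, and draw the arcs as straight segments. The squares have side length $1/2$ and are disjoint. The diagonal arcs of a square lie in distinct faces of its grid. The connecting arcs of a link join the facing sides of two neighboring squares, and they do not cross because $f_{uv}$ is nondecreasing. So the digraph is planar.

Let $\lambda(v)$ be the sum of the two coordinates of $v$. Then $\lambda(v)=\lambda(u)+1$ for every link $uv$. Each square has four terminals:
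\begin{itemize}
\item the source $v(-1,-1)$ and the sink $v(q+1,q+1)$, both of level $\lambda(v)+1$;
\item the source $v(0,0)$ and the sink $v(q+2,q+2)$, both of level $\lambda(v)$.
\end{itemize}

Suppose first that deleting at most $k$ diagonal arcs destroys all forbidden paths. The terminals of the square of $v$ force a deletion among $e_v[-1],\dots,e_v[q]$, and a deletion among $e_v[0],\dots,e_v[q+1]$. Let $R$ be the set of cells whose diagonals lose at least two arcs. Then $|R|\leq d$. Every other diagonal loses exactly one arc $e_v[x_v]$, and $x_v\in[0,q]$.

Assume that a link $uv$ with $u,v\notin R$ has $y=f_{uv}(x_u)>x_v$. The source $u(-1,-1)$ reaches $u(x_u,x_u)$ along its diagonal. From there, rigid arcs lead through the connecting arc for $x_u$ to $v(y,y)$. Since $y>x_v$, the diagonal of $v$ leads on to the sink $v(q+2,q+2)$. This source and this sink both have level $\lambda(v)$, a contradiction. So $R$ is a deletion set.

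Conversely, let $R$ and $(x_v)$ satisfy~\eqref{eq:system}, with $|R|\leq d$. Put $\alpha_v=\omega_v=x_v$ for $v\notin R$, and put $\alpha_v=-1$ and $\omega_v=q+1$ for $v\in R$. Delete $e_v[\alpha_v]$ and $e_v[\omega_v]$ for every $v$. These are $|V|+|R|\leq k$ arcs. Define
\[
\pi(v(a,b))=\begin{cases}
\lambda(v)+1&\text{if }\max(a,b)\leq\alpha_v,\\
\lambda(v)-1&\text{if }\min(a,b)>\omega_v,\\
\lambda(v)&\text{otherwise.}
\end{cases}
\]
Call the vertices in the first case {\em high} and those in the second case {\em low}. Since $-1\leq\alpha_v\leq q$ and $0\leq\omega_v\leq q+1$, every source of level $i$ has $\pi\geq i$, and every sink of level $j$ has $\pi<j$. It therefore suffices to show that $\pi$ does not decrease along any surviving arc.

A rigid arc inside a square decreases a coordinate, so it does not decrease $\pi$. The two ends of a surviving diagonal arc have equal values of $\pi$. Finally, consider the connecting arc for a link $uv$ and a number $x\in[0,q]$. Its tail has a coordinate $-1$, so it is not low. Its head has a coordinate $q+2$, so it is not high. As $\lambda(v)=\lambda(u)+1$, the value of $\pi$ can decrease only if the tail is high and the head is low. That would mean $x\leq\alpha_u$ and $f_{uv}(x)>\omega_v$. These inequalities force $u,v\notin R$, and then
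\[
f_{uv}(x_u)\geq f_{uv}(x)>x_v,
\]
contrary to~\eqref{eq:system}.
\end{proof}

\begin{theorem}\label{thm:skew}
Unless $\FPT=\Wone$, \Skew{} cannot be solved in time $2^{o(k+\ell)}n^{\cO(1)}$ on planar digraphs with $n$ vertices. In particular, it cannot be solved on them in time $2^{o(k)}n^{\cO(1)}$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:main} and~\ref{lem:squares} reduce {\sc Clique} in polynomial time to planar instances with $k+\ell\leq6|V|=\cO(\kappa^4\log\nu)$. Apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{Conclusion and Discussions}

Unless $\FPT=\Wone$, the directed subset feedback set problems and \Skew{} have no parameterized subexponential algorithms on planar digraphs. The grid systems behind our instances have $\cO(k)$ cells, and hence balanced separators of size $\cO(\sqrt k)$. These separators do not give a subexponential algorithm because a single deletion can record one of polynomially many values. Any general theory of subexponential algorithms on digraphs has to exclude problems that can store, copy and compare such values at constant cost.

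Our instances also cover {\sc Symmetric Directed Multiway Cut}, studied by Eiben, Rambaud and Wahlstr\"om~\cite{ERW}. Here one must delete at most $k$ vertices so that no strong component contains two terminals.

\begin{theorem}
Unless $\FPT=\Wone$, {\sc Symmetric Directed Multiway Cut} cannot be solved in time $2^{o(k)}n^{\cO(1)}$ on planar digraphs of maximum degree three, whether or not terminals may be deleted.
\end{theorem}
\begin{proof}
In the instances of Theorem~\ref{thm:subset} the terminals come in pairs $z',z''$, where $z'z''$ is the only arc leaving $z'$ and the only arc entering $z''$. So a subdigraph has a $T$-cycle exactly when one of its strong components contains two terminals. By Lemma~\ref{lem:triangles}(i), the solution obtained from a clique contains no terminal.
\end{proof}

Our lower bounds do not apply to \DFVS{} itself, the problem singled out in~\cite{DFLRS}. The reason is that the triangles create many disjoint cycles without terminals, and the intended solutions leave these intact. We also do not settle the case of {\sc Directed Multiway Cut} on planar digraphs. Finally, the instances of Theorem~\ref{thm:subset} have polynomially many terminals, while those of Theorem~\ref{thm:skew} have only $\cO(k)$. It would be interesting to know whether planar \SFVS{} becomes subexponential when $|T|=k^{\cO(1)}$.

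\end{document}
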